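\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\swapnumbers

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Stability of logarithmic one-forms.]{A short proof of the stability of logarithmic one-forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Cukierman, Gargiulo Acea and Massri that the logarithmic one-forms of a given type define a generically reduced irreducible component of the scheme of integrable one-forms on $\PP^n$, $n\ge 3$. The tangent space is computed by solving the linearized integrability equation on one polar hypersurface at a time. The argument is the same for all degrees, and it exhibits an explicit open set of smooth points.
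\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Let $F_1,\dots,F_m$ be homogeneous complex polynomials in $x_0,\dots,x_n$, of degrees $d_1,\dots,d_m$, and let $F$ be their product, of degree $d$. For complex numbers $\lambda_i$ with $\sum_i d_i\lambda_i=0$, the logarithmic one-form $\omega=F\sum_i\lambda_i\,dF_i/F_i$ is an integrable section of $\Omega^1_{\PP^n}(d)$. When the $F_i$ and the $\lambda_i$ vary and $\bd=(m;d_1,\dots,d_m)$ is kept fixed, these forms fill a dense subset of an irreducible subvariety $\cL_n(\bd)$ of the projective scheme $\cF_n(d)$ of integrable one-forms.

Calvo-Andrade \cite{Calvo} showed that $\cL_n(\bd)$ is an irreducible component of $\cF_n(d)$ when $n\ge3$. His arguments are analytic and topological, and they apply to other ambient varieties as well. For $m=2$ see also \cite{GL} and \cite{CPV}. Cukierman, Gargiulo Acea and Massri \cite{CGM} proved that every first order deformation of a general $\omega$ comes from moving the $F_i$ and the $\lambda_i$, which shows in addition that the component is generically reduced. Mendson and Pereira \cite{MP} later obtained Calvo-Andrade's theorem by reduction to positive characteristic; their statement concerns the reduced scheme structure. To our knowledge, the only earlier proof of generic reducedness for all $\bd$ is that of \cite{CGM}.

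Here we give a simpler proof of the full result of \cite{CGM}, stated below as Theorems \ref{main} and \ref{main2}. Given a tangent vector $\alpha$ at $\omega$, one has to find the corresponding variations $F'_j$ and $\lambda'_j$. We use two observations.

The first is that the unknowns can be separated. When we pull back to the hypersurface $F_j=0$, the contribution of every unknown other than $F'_j$ disappears. The second is that $F'_j$ can then be found by successive approximation in powers of a \emph{single} other polynomial $F_i$. Each correction is read off on the smooth variety $F_i=F_j=0$, so there is nothing to glue. As a result we do not need the resolution of the ideal of the singular strata, the compatibility and gluing computations on those strata, or the distinction between balanced and unbalanced degrees, which make up Sections 8 and 9 of \cite{CGM}. Apart from Bertini's theorem and basic dimension theory, our only outside ingredient is the projective normality of smooth complete intersections, which is also used there.

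Several ideas come from earlier work. The passage from the tangent space to the component is the method of \cite{CP}, \cite{CPV} and \cite{CGM}. Proposition \ref{division} adapts a division argument in \cite[Section 9]{CGM}, and our denominators $\lambda_i+k\lambda_j$ already occur in the iteration, in powers of $F/F_1$, used there for unbalanced degrees. Our induction is a concrete instance of a classical principle: twisting a logarithmic de Rham complex by a polar component with non-resonant residue does not change its cohomology (\cite{D}, \cite[\S2]{EV}). For a different problem, Le\'on and Sc\'ardua \cite{LS} also restrict the integrability equation to an invariant hypersurface, and they run an induction that ends with a contraction by the radial field. They solve the restricted equation by means of cyclic covers and Hodge theory. Finally, our last step, which recognizes a form of degree $d$ leaving all the hypersurfaces $F_j=0$ invariant as logarithmic, is well known (compare \cite{CL}); we include its short proof.

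Sections \ref{sec:notation} to \ref{sec:derivative} set up the parametrization, its derivative and the genericity conditions. Section \ref{sec:division} contains the division statement, and the theorems are proved in Section \ref{sec:main}.

\section{Notation.}\label{sec:notation}

We mostly keep the notation of \cite{CGM}. Throughout, $n\ge3$ and $m\ge2$ (for $m=1$ the form $\omega$ is zero). The $d_i$ are positive integers with sum $d$.

\medskip

\noindent $S=\CC[x_0,\dots,x_n]$, and $S(e)$ is its homogeneous part of degree $e$.

\smallskip

\noindent $\Omega^1(e)$ is the space of one-forms $\sum a_s\,dx_s$ with $a_s\in S(e-1)$. It is zero for $e\le0$.

\smallskip

\noindent $R=\sum x_s\,\partial/\partial x_s$ is the radial vector field. For $G\in S(e)$ one has $\langle R,dG\rangle=eG$.

\smallskip

\noindent $W=H^0(\PP^n,\Omega^1_{\PP^n}(d))=\{\alpha\in\Omega^1(d):\langle R,\alpha\rangle=0\}$.

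\smallskip

\noindent $C_n(d)\subset W$ and $\cF_n(d)\subset\PP W$ are the subschemes cut out by the quadratic equations $\omega\wedge d\omega=0$.

\smallskip

\noindent $T(\omega)=\{\alpha\in W:\omega\wedge d\alpha+\alpha\wedge d\omega=0\}$ is the Zariski tangent space of $C_n(d)$ at $\omega$.

\medskip

For a smooth subvariety $Y\subset\CC^{n+1}-\{0\}$, the symbol $\gamma|_Y$ always denotes the \emph{pull-back} of the form $\gamma$ to $Y$. Thus $\gamma|_Y=0$ means that $\gamma$ vanishes on vectors tangent to $Y$. This differs from the usage in \cite{CGM}, where it means that the coefficients of $\gamma$ vanish on $Y$.

\section{Logarithmic one-forms and their parametrization.}\label{sec:log}

Given $\bF=(F_1,\dots,F_m)$ with $F_i\in S(d_i)$, and a subset $A\subset\{1,\dots,m\}$, put
\[
F=\prod_l F_l,\qquad \hat F_A=\prod_{l\notin A}F_l,\qquad \hat d_A=\sum_{l\notin A}d_l,
\]
\[
Y_A=\{x\in\CC^{n+1}-\{0\}: F_a(x)=0\text{ for all }a\in A\}.
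\]
In particular $Y_\emptyset=\CC^{n+1}-\{0\}$. We omit braces in subscripts, as in $\hat F_i$, $\hat F_{ij}$, $Y_{ij}$.

\begin{definition}
Let $\Lambda(\bd)=\{\lambda\in\CC^m:\sum_i d_i\lambda_i=0\}$ and $V_n(\bd)=\Lambda(\bd)\times\prod_i S(d_i)$. Define
\[
\mu:V_n(\bd)\to W,\qquad \mu(\lambda,\bF)=\sum_i\lambda_i\,\hat F_i\,dF_i .
\]
The Zariski closure of the image of $\mu$ is an irreducible cone $L\subset W$. Its projectivization is denoted $\cL_n(\bd)$.
\end{definition}

The form $\omega=\mu(\lambda,\bF)$ lies in $W$ because $\langle R,\omega\rangle=(\sum_i d_i\lambda_i)F$. It is integrable because $\omega/F$ is closed. Hence $L\subset C_n(d)$. We shall use the formula
\begin{equation}\label{domega}
d\omega=\sum_{i<j}(\lambda_j-\lambda_i)\,\hat F_{ij}\,dF_i\wedge dF_j .
\end{equation}

\begin{definition}\label{admissible}
A point $(\lambda,\bF)\in V_n(\bd)$ is \emph{admissible} if:

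a) for every $A$, the differentials $dF_a$, $a\in A$, are linearly independent at each point of $Y_A$;

b) $\lambda_i+k\lambda_j\ne0$ whenever $i\ne j$ and $k$ is an integer with $-1\le k<\hat d_i/d_i$.
\end{definition}

\begin{remark}\label{open}
The admissible points form a non-empty Zariski open subset of $V_n(\bd)$. Indeed, a) says that the $F_i$ define smooth hypersurfaces of $\PP^n$ with normal crossings. This is an open condition, and it holds for general $\bF$ by Bertini's theorem. Condition b) involves finitely many linear forms. Such a form vanishes on all of $\Lambda(\bd)$ only if it is proportional to $\sum_l d_l\lambda_l$. That requires $m=2$ and $k=d_j/d_i=\hat d_i/d_i$, a value which is excluded.
\end{remark}

\emph{From now on $(\lambda,\bF)$ is admissible and $\omega=\mu(\lambda,\bF)$.} By a), the $F_l$ which vanish at a point $x\neq0$ are part of a system of local parameters at $x$. So the $F_l$ are pairwise coprime, each $Y_A$ is smooth, and $\hat F_A$ is non-zero on a dense subset of $Y_A$. By b), with $k=-1$ and $k=0$, the $\lambda_i$ are distinct and non-zero. In particular $\omega\ne0$, since $\omega=\lambda_j\hat F_j\,dF_j$ at the points of $Y_j$.

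\section{The derivative.}\label{sec:derivative}

For $G\in S(d_j)$, let $\delta_j(G)$ be the result of replacing $F_j$ by $G$ in $\mu(\lambda,\bF)$:
\begin{equation}\label{delta}
\delta_j(G)=\lambda_j\,\hat F_j\,dG+G\sum_{l\ne j}\lambda_l\,\hat F_{jl}\,dF_l .
\end{equation}
Since $\mu$ is multilinear,
\begin{equation}\label{dmu}
d\mu(\lambda,\bF)(\lambda',\bF')=\sum_i\lambda'_i\,\hat F_i\,dF_i+\sum_j\delta_j(F'_j).
\end{equation}
As $\mu$ maps into $C_n(d)$, its derivative maps into $T(\omega)$. In particular $\delta_j(G)\in T(\omega)$.

\begin{proposition}\label{deltaprop}
Let $i\ne j$.

a) $\delta_j(G)|_{Y_i}=0$ for all $G\in S(d_j)$.

b) For $k\ge0$ and $H\in S(d_j-kd_i)$,
\[
\delta_j(F_i^kH)\equiv(\lambda_i+k\lambda_j)\,F_i^k\,H\,\hat F_{ij}\,dF_i \pmod{F_i^{k+1}}.
\]
\end{proposition}

\begin{proof}
The polynomial $F_i$ divides $\hat F_j$, and it divides $\hat F_{jl}$ for $l\ne i,j$. So each term of \eqref{delta} contains $F_i$ or $dF_i$, which gives a). For $G=F_i^kH$, modulo $F_i^{k+1}$, the first term of \eqref{delta} is $k\lambda_jF_i^kH\hat F_{ij}\,dF_i$ and the sum reduces to its term $l=i$. This gives b).
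\end{proof}

\section{Division of one-forms.}\label{sec:division}

We recall projective normality in the form in which we use it.

\begin{lemma}\label{normal}
If $|B|\le2$, restriction of functions is an isomorphism $S/(F_b:b\in B)\to\cO(Y_B)$.
\end{lemma}

\begin{proof}
The affine scheme defined by the $F_b$ is a complete intersection of dimension $n+1-|B|\ge2$, smooth away from the origin. A complete intersection which is regular in codimension one is normal \cite[II.8.23]{H}. On a normal variety, regular functions extend uniquely across closed subsets of codimension at least two \cite[II.6.3A]{H}.
\end{proof}

This is the only place where $n\ge3$ is needed. The next statement will be applied twice, with $A=\{j\}$ and with $A=\emptyset$.

\begin{proposition}\label{division}
Let $|A|\le1$, $i\notin A$ and $B=A\cup\{i\}$. Suppose that $\gamma\in\Omega^1(e)$ satisfies $\gamma|_{Y_{A\cup\{l\}}}=0$ for all $l\notin A$. Then there are $H\in S(e-\hat d_A)$ and $\gamma'\in\Omega^1(e-d_i)$ such that
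\[
\gamma|_{Y_A}=(H\,\hat F_B\,dF_i+F_i\,\gamma')|_{Y_A}.
\]
\end{proposition}

\begin{proof}
Since $\gamma|_{Y_B}=0$, at the points of $Y_B$ we have $\gamma=\sum_{b\in B}h_b\,dF_b$. The $dF_b$ are independent there, so the $h_b$ are uniquely determined regular functions on $Y_B$.

Let $l\notin B$ and $x\in Y_{B\cup\{l\}}$. By hypothesis $\gamma(x)$ is also a combination of the $dF_a(x)$ with $a\in A\cup\{l\}$. This combination does not involve $dF_i(x)$, so $h_i(x)=0$ by Definition \ref{admissible} a). Thus $h_i$ vanishes on the divisor of $\hat F_B$ in $Y_B$. That divisor is reduced, again by Definition \ref{admissible} a), and so $h_i/\hat F_B$ is regular on $Y_B$.

By Lemma \ref{normal}, the functions $h_i/\hat F_B$ and $h_a$, $a\in A$, are restrictions of polynomials $H$ and $H_a$. The coefficients of $\gamma-H\hat F_B\,dF_i-\sum_{a\in A}H_a\,dF_a$ vanish on $Y_B$, so by the same Lemma they lie in $(F_b:b\in B)$. Therefore
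\[
\gamma=H\,\hat F_B\,dF_i+F_i\,\gamma'+\sum_{a\in A}(H_a\,dF_a+F_a\,\gamma_a)
\]
for some polynomial one-forms $\gamma'$ and $\gamma_a$. Take the homogeneous part of degree $e$ and pull back to $Y_A$.
\end{proof}

\section{Surjectivity of the derivative and stability.}\label{sec:main}

\begin{theorem}\label{main}
Let $n\ge3$. The derivative $d\mu(\lambda,\bF):V_n(\bd)\to T(\omega)$ is surjective at every admissible point, and hence at a general point of $V_n(\bd)$.
\end{theorem}

Before proving this we draw its consequence.

\begin{theorem}\label{main2}
Let $n\ge3$. Then $\cL_n(\bd)$ is an irreducible component of $\cF_n(d)$. The scheme $\cF_n(d)$ is smooth at $[\mu(\lambda,\bF)]$ for every admissible $(\lambda,\bF)$. In particular it is generically reduced along $\cL_n(\bd)$.
\end{theorem}

\begin{proof}
The rank of $d\mu$ is at most $\dim L$ on the preimage of the smooth locus of $L$. This preimage is dense in $V_n(\bd)$, so the bound holds everywhere. By Theorem \ref{main},
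\[
\dim L\le\dim_\omega C_n(d)\le\dim T(\omega)=\rank d\mu(\lambda,\bF)\le\dim L .
\]
Hence $C_n(d)$ is smooth at $\omega$, and $L$ is its only component through $\omega$. Both properties pass to $\cF_n(d)$, over which $C_n(d)-\{0\}$ is a locally trivial $\CC^*$-bundle.
\end{proof}

We turn to Theorem \ref{main}. The equation $\omega\wedge d\alpha+\alpha\wedge d\omega=0$ is used only in the following computation.

\begin{proposition}\label{tangency}
Let $i\ne j$, and let $k\ge0$ be an integer with $\lambda_i+(k-1)\lambda_j\ne0$. Suppose that $\alpha\in T(\omega)$ and that $\alpha|_{Y_j}=(F_i^k\gamma)|_{Y_j}$ for a polynomial one-form $\gamma$. Then $\gamma|_{Y_{jl}}=0$ for all $l\ne j$.
\end{proposition}

\begin{proof}
At the points of $Y_j$ we have, using \eqref{domega},
\[
\omega=\lambda_j\,\hat F_j\,dF_j,\qquad d\omega=dF_j\wedge\sum_{l\ne j}(\lambda_l-\lambda_j)\,\hat F_{jl}\,dF_l .
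\]
A two-form whose product with $dF_j$ vanishes at these points pulls back to zero on $Y_j$. So the equation $\omega\wedge d\alpha+d\omega\wedge\alpha=0$ gives
\begin{equation}\label{restricted}
\Big(\lambda_j\,\hat F_j\,d\alpha+\sum_{l\ne j}(\lambda_l-\lambda_j)\,\hat F_{jl}\,dF_l\wedge\alpha\Big)\Big|_{Y_j}=0 .
\end{equation}
Pull-back commutes with the exterior derivative, so we may substitute $F_i^k\gamma$ for $\alpha$. After cancelling $F_i^k$ we obtain
\[
\Big(\lambda_j\,\hat F_j\,d\gamma+\sum_{l\ne j}c_l\,\hat F_{jl}\,dF_l\wedge\gamma\Big)\Big|_{Y_j}=0,
\]
where $c_i=\lambda_i+(k-1)\lambda_j$ and $c_l=\lambda_l-\lambda_j$ for $l\ne i,j$. None of the $c_l$ is zero.

At a point $x\in Y_{jl}$, every term other than $c_l\hat F_{jl}\,dF_l\wedge\gamma$ has the factor $F_l(x)=0$. If $\hat F_{jl}(x)\ne0$, it follows that $dF_l\wedge\gamma$ vanishes on $T_xY_j$. Then $\gamma$ is a multiple of $dF_l$ on $T_xY_j$, and so it vanishes on $T_xY_{jl}$. Such points $x$ are dense in $Y_{jl}$.
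\end{proof}

\begin{proposition}\label{leaf}
For every $\alpha\in T(\omega)$ and every $j$ there is $G\in S(d_j)$ such that $(\alpha-\delta_j(G))|_{Y_j}=0$.
\end{proposition}

\begin{proof}
Choose any $i\ne j$, and let $r$ be the least integer with $rd_i\ge\hat d_i$. By Definition \ref{admissible} b),
\begin{equation}\label{nonres}
\lambda_i+k\lambda_j\ne0\qquad\text{for }-1\le k\le r-1 .
\end{equation}
For $k=0,\dots,r$ we construct $G_k\in S(d_j)$ and $\gamma_k\in\Omega^1(d-kd_i)$ such that
\[
(\alpha-\delta_j(G_k))|_{Y_j}=(F_i^k\,\gamma_k)|_{Y_j}.
\]
Start with $G_0=0$ and $\gamma_0=\alpha$. Suppose that $G_k$ and $\gamma_k$ have been found, with $k\le r$. Since $\alpha-\delta_j(G_k)\in T(\omega)$, Proposition \ref{tangency} and \eqref{nonres} give $\gamma_k|_{Y_{jl}}=0$ for all $l\ne j$. Proposition \ref{division}, with $A=\{j\}$, then yields
\begin{equation}\label{step}
(\alpha-\delta_j(G_k))|_{Y_j}=(F_i^k\,H\,\hat F_{ij}\,dF_i+F_i^{k+1}\gamma')|_{Y_j}
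\end{equation}
with $H\in S(d_j-kd_i)$ and $\gamma'\in\Omega^1(\hat d_i-kd_i)$.

If $k<r$, put
\[
G_{k+1}=G_k+\frac{F_i^k\,H}{\lambda_i+k\lambda_j}.
\]
By Proposition \ref{deltaprop} b), this correction removes the first term on the right of \eqref{step}, up to a multiple of $F_i^{k+1}$. This provides $\gamma_{k+1}$.

When we reach $k=r$, we have $\gamma'=0$ because $\hat d_i-rd_i\le0$. Contract \eqref{step} with $R$, which is tangent to $Y_j$. The left side gives zero, so $d_iF_i^{r+1}H\hat F_{ij}=0$ on $Y_j$. Hence $H=0$ on $Y_j$, and \eqref{step} shows that $G=G_r$ has the required property.
\end{proof}

\begin{remark}
Consider on $Y_j$ the flat logarithmic connection $\nabla=d+\sum_{l\ne j}(\lambda_l/\lambda_j)\,dF_l/F_l$. Equation \eqref{restricted} says that the pull-back of $\alpha/\hat F_j$ is $\nabla$-closed, and Proposition \ref{leaf} says that it equals $\nabla(\lambda_jG)$. This is the link with \cite{D} and \cite{EV} mentioned in the Introduction. No result from those works is used.
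\end{remark}

\subsection{End of the proof.}

Let $\alpha\in T(\omega)$. For each $j$, Proposition \ref{leaf} gives $F'_j\in S(d_j)$ with $(\alpha-\delta_j(F'_j))|_{Y_j}=0$. Put
\[
\beta=\alpha-\sum_j\delta_j(F'_j)\in W .
\]
By Proposition \ref{deltaprop} a), $\beta|_{Y_l}=0$ for all $l$. Proposition \ref{division}, with $A=\emptyset$ and $e=d$, gives for each $i$ a constant $\lambda'_i\in S(0)=\CC$ such that $\beta\equiv\lambda'_i\,\hat F_i\,dF_i$ modulo $F_i$. The form $\beta-\sum_i\lambda'_i\,\hat F_i\,dF_i$ is then divisible by every $F_i$, and hence by $F$. Its coefficients have degree $d-1$, so it is zero:
\[
\beta=\sum_i\lambda'_i\,\hat F_i\,dF_i .
\]
Contracting with $R$ gives $\sum_id_i\lambda'_i=0$, that is, $\lambda'\in\Lambda(\bd)$. By \eqref{dmu} we conclude that $\alpha=d\mu(\lambda,\bF)(\lambda',\bF')$. Together with Remark \ref{open}, this proves Theorem \ref{main}. \qed

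\end{document}
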